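\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{paragr}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Hsing}{\mathbb{H}^{\mathrm{sing}}}
\newcommand{\Hpol}{\mathbb{H}^{\mathrm{pol}}}
\newcommand{\Ab}{\mathbf{Ab}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}

\title{Homological coherence of 1-categories:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

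\begin{document}
\maketitle

\begin{abstract}
Guetta proved that the canonical map from the singular homology of a small category to its polygraphic homology is an isomorphism. We give a short proof that needs neither the Gray tensor product nor homotopy colimits. Its two ingredients are proved in full. The first is that discrete Conduch\'e $\omega$-functors lift bases, which we deduce from the universal property of a basis, with no description of the cells of a free $\omega$-category. The second is a contracting homotopy, which we obtain from the pasting of squares in a $2$-category.
\end{abstract}

\section*{Introduction}

The subject of this note is the homology of strict $\omega$-categories, and its aim is to simplify the proof of Guetta's comparison theorem for ordinary categories. All $\omega$-categories below are small and strict.

\paragraph{Background: singular and polygraphic homology.}
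An $\omega$-category $C$ gives rise to two chain complexes, each considered up to quasi-isomorphism. The \emph{singular homology} $\Hsing(C)$ is the normalized chain complex of the Street nerve of $C$ \cite{Str87}. The \emph{polygraphic homology} $\Hpol(C)$, due to M\'etayer \cite{Met03}, is the abelianization $\lambda(P)$ of a free $\omega$-category $P$ that resolves $C$. Guetta \cite{Gue21b} constructs a natural map
\[
\pi_C : \Hsing(C)\longrightarrow \Hpol(C)
\]
and calls $C$ \emph{homologically coherent} if this map is invertible. Ara and Maltsiniotis observed that coherence fails for the monoid $\mathbb{N}$ placed in dimension $2$ \cite[\S4.5]{Gue21b}. The main theorem of Guetta's thesis \cite[\S5.3]{Gue21b} rules out such examples in dimension $1$:
\begin{center}
The map $\pi_C$ is an isomorphism whenever $C$ is a $1$-category.
\end{center}

\paragraph{Earlier proofs.}
Lafont and M\'etayer \cite{LM09} identified the two homologies for monoids, by unfolding a polygraphic resolution into a free resolution of the trivial module. Guetta \cite{Gue21a,Gue21b} treated all categories, with the slices $P/a$ in place of the unfolding, and dealt with the canonical map. Guetta and Maltsiniotis \cite{GM23} extended the theorem to local systems. Guiraud and Malbos \cite{GMa12} proved a related result for resolutions whose higher cells are strictly invertible.

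The proof in \cite{Gue21b} has three parts.
\begin{enumerate}[label=(\Roman*)]
\item The slices $P/a$ are free, because freeness lifts along discrete Conduch\'e $\omega$-functors. This lifting theorem is proved by a long analysis of cells as words \cite[\S\S1.5--1.9]{Gue21b}, which is also the subject of \cite{Gue20}.
\item The slices have trivial homology. This uses the Gray tensor product and its compatibility with folk cofibrations.
\item The category $C$ is the homotopy colimit of its slices in two different homotopy theories. These are compared by means of derivators and of theorems of Gagna and Thomason.
\end{enumerate}

\paragraph{The present proof.}
We keep the slices of Guetta and the module resolutions of Lafont and M\'etayer, and we replace each of the three parts.

For (I), we turn the extension problem on the domain of a Conduch\'e $\omega$-functor into an extension problem on its codomain, by means of one auxiliary $n$-category. This proves the lifting theorem in general, in about half a page. The idea comes from the dependent product: Guetta remarks without proof in \cite{Gue20} that these $\omega$-functors are exponentiable, and Loubaton proves an $(\infty,\omega)$-categorical version \cite[Theorem 4.2.2.9]{Lou23}. We only need to construct the top-dimensional cells of such a product.

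For (II), we use M\'etayer's cylinders \cite{Met03,LM09,LMW10}. Their recursive description and their use for lifting homotopies are known; see also \cite{BG16,Book}. We observe that each step of the recursion is an instance of Ehresmann's double category of squares \cite{Ehr63}. The axioms then require no computation with higher cells, and the two properties of cylinders that we need follow by short inductions.

Part (III) becomes one application of the comparison theorem for projective resolutions. Apart from textbook material, the only results that we quote are the basic properties of orientals in \ref{par:nerve}, which already underlie the definition of $\pi_C$.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} recalls the definitions. Sections \ref{sec:conduche} and \ref{sec:cylinders} are independent of each other and contain the two ingredients, Theorem \ref{thm:conduche} and Proposition \ref{prop:acyclic}. Section \ref{sec:main} combines them to prove the comparison theorem, Theorem \ref{thm:main}.

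\section{Preliminaries: the comparison map}\label{sec:prelim}

\begin{paragr}
We write $X_k$ for the set of $k$-cells of an $\omega$-category $X$. Source and target are denoted by $s$ and $t$, and their $j$-dimensional iterates by $s_j$ and $t_j$. The composite $x*_jy$ is defined when $s_jx=t_jy$, and $xy$ stands for $x*_0y$. In a composite, a cell of lower dimension stands for its iterated unit.

An $n$-category is an $\omega$-category whose cells of dimension $>n$ are units, and $X_{\le n}$ is the largest sub-$n$-category of $X$. For objects $x$ and $y$, the $k$-cells of the $\omega$-category $X(x,y)$ are the $(k+1)$-cells of $X$ with $0$-source $x$ and $0$-target $y$. For $n>0$, this identifies $n$-categories with categories enriched in $(n-1)$-categories, for the cartesian product.
\end{paragr}

\begin{paragr}
For $n>0$, a subset $\Sigma\subseteq X_n$ is an \emph{$n$-basis} if it has the following universal property. Let $Y$ be an $n$-category, let $G:X_{\le n-1}\to Y$ be an $\omega$-functor, and choose an $n$-cell $G(sx)\to G(tx)$ of $Y$ for each $x\in\Sigma$. Then $G$ has a unique extension to $X_{\le n}$ that sends each $x\in\Sigma$ to the chosen cell. The $0$-basis is $X_0$. We say that $X$ is \emph{free} if it has an $n$-basis for all $n$.
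\end{paragr}

\begin{paragr}\label{par:trivfib}
An $\omega$-functor $p:X\to Y$ is a \emph{trivial fibration} if it is surjective on objects and if, for all parallel cells $x,x'$ of $X$, every cell $p(x)\to p(x')$ is the image of a cell $x\to x'$. (Any two objects count as parallel.) Equivalently, $p$ is surjective on objects and all the maps $X(x,x')\to Y(px,px')$ are trivial fibrations. Trivial fibrations are stable under pullback. A trivial fibration with free codomain has a section, obtained by lifting the bases one dimension at a time. A \emph{polygraphic resolution} of $C$ is a trivial fibration $P\to C$ with $P$ free.

We call $X$ \emph{folk contractible} if its map to the terminal $\omega$-category is a trivial fibration. This means that $X$ is non-empty and that there is a cell $x\to x'$ for all parallel cells $x,x'$. In that case all the $X(x,y)$ are folk contractible as well.
\end{paragr}

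\begin{paragr}\label{par:lambda}
The \emph{abelianization} of $X$ is the following chain complex $\lambda(X)$. The group $\lambda_n(X)$ has a generator $[x]$ for each $n$-cell $x$, subject to the relations $[x*_jy]=[x]+[y]$, and $\partial[x]=[tx]-[sx]$. The class of a unit is zero, since units are idempotent. We augment $\lambda(X)$ by sending each object to $1\in\Z$.

If $\Sigma$ is an $n$-basis of $X$, then $\lambda_n(X)$ is the free abelian group on $\Sigma$. For $n=0$ this is the definition. For $n>0$ and an abelian group $A$, let $B^nA$ be the $n$-category with one cell in each dimension $<n$ and with $A$ as its set of $n$-cells, composed by addition. Homomorphisms $\lambda_n(X)\to A$ are the same as $\omega$-functors $X_{\le n}\to B^nA$, hence the same as maps $\Sigma\to A$.
\end{paragr}

\begin{paragr}\label{par:nerve}
The Street nerve is defined by $N(X)_n=\mathrm{Hom}(\Or_n,X)$, where $\Or_n$ is the $n$-th oriental. It preserves limits and restricts to the usual nerve on $1$-categories. Let $\kappa$ denote the normalized chain complex of a simplicial set. We use two standard facts.
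\begin{enumerate}[label=(\alph*)]
\item The oriental $\Or_n$ is a free $n$-category whose $n$-basis is a single cell $o_n$. The left adjoint of $N$ sends $\partial\Delta_n\subset\Delta_n$ to the inclusion $(\Or_n)_{\le n-1}\subset\Or_n$ \cite[\S\S4--5]{Str87}.
\item There is an isomorphism $\kappa(\Delta_n)\cong\lambda(\Or_n)$, natural in $[n]$, which sends the top simplex to $[o_n]$ \cite{Ste04}.
\end{enumerate}
By (a) and adjunction, lifting against $\partial\Delta_n\subset\Delta_n$ amounts to lifting one $n$-cell with prescribed boundary. Hence $N$ sends trivial fibrations to trivial Kan fibrations, and $\kappa N$ sends them to quasi-isomorphisms. By (b), the formula $\sigma\mapsto[\sigma(o_n)]$ defines a natural chain map
\[
\varepsilon_X:\kappa N(X)\longrightarrow\lambda(X),
\]
which is the identity of $\Z X_0$ in degree $0$.
\end{paragr}

\begin{paragr}\label{par:comparison}
Let $p:P\to C$ be a polygraphic resolution. The \emph{canonical comparison map} $\pi_C$ is the morphism of the derived category given by the zigzag
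\[
\Hsing(C)=\kappa N(C)\xleftarrow[\ \sim\ ]{\ \kappa N(p)\ }\kappa N(P)\xrightarrow{\ \varepsilon_P\ }\lambda(P)=\Hpol(C).
\]
This is the map of \cite[\S4.5]{Gue21b}, since that map is natural and is given by $\varepsilon$ on free $\omega$-categories. Thus $C$ is homologically coherent exactly when $\varepsilon_P$ is a quasi-isomorphism.
\end{paragr}

\section{Discrete Conduch\'e \texorpdfstring{$\omega$}{omega}-functors}\label{sec:conduche}

\begin{definition}
An $\omega$-functor $F:E\to B$ is \emph{discrete Conduch\'e} if the following hold for every $n$-cell $e$ of $E$ with $n>0$.
\begin{enumerate}[label=(\roman*)]
\item If $F(e)$ is a unit, then $e$ is a unit.
\item Every factorization $F(e)=b'*_kb''$ into $n$-cells is the image of exactly one factorization $e=e'*_ke''$.
\end{enumerate}
\end{definition}

The next statement is the main result of \cite{Gue20}.

\begin{theorem}[Guetta]\label{thm:conduche}
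Let $F:E\to B$ be a discrete Conduch\'e $\omega$-functor. If $\Sigma$ is an $n$-basis of $B$, then $F^{-1}(\Sigma)$ is an $n$-basis of $E$. In particular, $E$ is free if $B$ is.
\end{theorem}

\begin{proof}
The case $n=0$ is clear. Let $n>0$, and let $G:E_{\le n-1}\to Y$ be an $\omega$-functor to an $n$-category.

We define an $n$-category $Z$ that agrees with $B$ in dimensions $<n$. An $n$-cell of $Z$ is a pair $(b,\varphi)$, where $b\in B_n$ and $\varphi$ assigns to every $e\in F^{-1}(b)$ an $n$-cell
\[
\varphi(e):G(se)\to G(te)
\]
of $Y$. The source and target of $(b,\varphi)$ are those of $b$. The unit on $b\in B_{n-1}$ and the composites are
\[
\bigl(1_b,\ 1_e\mapsto 1_{G(e)}\bigr),\qquad
(b',\varphi')*_k(b'',\varphi'')=\bigl(b'*_kb'',\ e'*_ke''\mapsto\varphi'(e')*_k\varphi''(e'')\bigr),
\]
where $e$, $e'$, $e''$ lie over $b$, $b'$, $b''$. By (i) and (ii), these formulas define functions on the whole fibres of $1_b$ and $b'*_kb''$. Since $G$ is an $\omega$-functor, the composites in $Y$ exist and have the required source and target.

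Each axiom for the $n$-cells of $Z$ follows from the same axiom in $B$, $E$ and $Y$. Take the exchange law, for $j<k$ and four cells $(b_i,\varphi_i)$. By (ii), a cell over $(b_1*_kb_2)*_j(b_3*_kb_4)$ has the form
\[
(e_1*_ke_2)*_j(e_3*_ke_4)=(e_1*_je_3)*_k(e_2*_je_4),\qquad F(e_i)=b_i.
\]
With $y_i=\varphi_i(e_i)$, the two sides of the law send this cell to $(y_1*_ky_2)*_j(y_3*_ky_4)$ and to $(y_1*_jy_3)*_k(y_2*_jy_4)$, and these are equal. For associativity, the unit laws and the functoriality of units, use in the same way the equalities
\[
(e_1*_ke_2)*_ke_3=e_1*_k(e_2*_ke_3),\qquad
(t_ke)*_ke=e=e*_k(s_ke),\qquad
1_{e'}*_k1_{e''}=1_{e'*_ke''}.
\]

By the definition of $Z$, an extension $\widetilde G:E_{\le n}\to Y$ of $G$ is the same as a section of the projection $Z\to B_{\le n}$, namely $b\mapsto(b,\widetilde G|_{F^{-1}(b)})$. As $\Sigma$ is an $n$-basis, such a section is the same as a choice of a cell $(b,\varphi)$ over each $b\in\Sigma$. This in turn is a choice of an $n$-cell $G(se)\to G(te)$ for each $e\in F^{-1}(\Sigma)$, as required.
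\end{proof}

\section{Cylinders and contractions}\label{sec:cylinders}

\begin{paragr}\label{par:squares}
A \emph{square} in a $2$-category is a $2$-cell $U:bu\Rightarrow u'a$ with specified sides $a,b,u,u'$. Write $\cdot$ for the vertical composition of $2$-cells, and consider four squares
\[
\begin{tikzcd}
\bullet\ar[r,"u"]\ar[d,"a"']\ar[dr,phantom,"U"] &
\bullet\ar[r,"v"]\ar[d,"b"]\ar[dr,phantom,"V"] &
\bullet\ar[d,"c"]\\
\bullet\ar[r,"u'"]\ar[d,"a'"']\ar[dr,phantom,"U'"] &
\bullet\ar[r,"v'"]\ar[d,"b'"]\ar[dr,phantom,"V'"] &
\bullet\ar[d,"c'"]\\
\bullet\ar[r,"u''"'] & \bullet\ar[r,"v''"'] & \bullet
\end{tikzcd}
\]
The top row pastes to $(v'U)\cdot(Vu)$, and the left column pastes to $(U'a)\cdot(b'U)$. Both pastings are associative, with units given by identity $2$-cells, and each pasting preserves the units of the other. They also interchange: the two ways of pasting the four squares agree because
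\[
(V'u'a)\cdot(c'v'U)=(v''b'U)\cdot(V'bu).
\]
In other words, squares form a double category \cite{Ehr63}.
\end{paragr}

\begin{paragr}\label{par:gamma}
By induction on $n$, we associate to each $n$-category $X$ a category internal to $n$-categories,
\[
\dom,\cod:\Gamma X\to X,\qquad \iota:X\to\Gamma X,\qquad \cdot\,:\Gamma X\times_X\Gamma X\to\Gamma X,
\]
in a way that is functorial in $X$ and preserves finite products. The $k$-cells of $\Gamma X$ are called \emph{$k$-cylinders}. We write $U:u\Rightarrow u'$ when $\dom U=u$ and $\cod U=u'$. Thus, for each $k$, the $k$-cells of $X$ and the $k$-cylinders between them form an ordinary category $\Gamma_kX$.

For $n=0$, let $\Gamma X=X$, so that all cylinders are identities.

Let $n>0$. The functor $\Gamma_k$ on $(n-1)$-categories preserves finite products. Applying it to all the $X(x,y)$ therefore gives a $2$-category $X^{(k)}$, with the same objects as $X$ and with hom-categories $\Gamma_k(X(x,y))$. Its whiskerings are
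\[
wU=\Gamma(*_0)(\iota w,U),\qquad Uw=\Gamma(*_0)(U,\iota w).
\]
We define $\Gamma X$ as an enriched category. Its objects are the $1$-cells $a:x\to x'$ of $X$, with $\dom a=x$ and $\cod a=x'$. For $a:x\to x'$ and $b:y\to y'$, let
\[
\Gamma X(a,b)=\bigl\{(u,U,u')\in X(x,y)\times\Gamma(X(x,y'))\times X(x',y')\ \big|\ U:bu\Rightarrow u'a\bigr\},
\]
a pullback of $(n-1)$-categories. The functors $\dom$ and $\cod$ send a triple to $u$ and $u'$. So a $k$-cell of $\Gamma X(a,b)$ is a square of $X^{(k)}$ with vertical sides $a$ and $b$, and we compose by pasting:
\begin{align}
(v,V,v')*_0(u,U,u')&=\bigl(vu,\ (v'U)\cdot(Vu),\ v'u'\bigr),\label{eq:horizontal}\\
(u',U',u'')\cdot(u,U,u')&=\bigl(u,\ (U'a)\cdot(b'U),\ u''\bigr).\label{eq:vertical}
\end{align}
The unit on $a$ is $(1_x,\iota a,1_{x'})$. On objects, $a'\cdot a=a'a$ and $\iota x=1_x$; on higher cells, $\iota u=(u,\iota u,u)$.

These operations on homs are $(n-1)$-functors, because they are composites of $*_0$, $\Gamma(*_0)$ and the internal category structures given by induction. It remains to see that $\Gamma X$ is an enriched category, that $\dom$, $\cod$, $\iota$ and $\cdot$ are enriched functors, and that they satisfy the axioms of a category. All of these are equations that can be tested on the $k$-cells of the homs, where they are the laws of \ref{par:squares} for the $2$-category $X^{(k)}$. Finally, the construction is functorial in $X$, and it preserves finite products because pullbacks commute with products.
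\end{paragr}

\begin{lemma}\label{lem:lift}
Let $f,g:T\to X$ be $\omega$-functors, with $X$ an $n$-category. Suppose that $X(fx,gy)$ is folk contractible for all objects $x,y$ of $T$. Let $T'=T\times_{X\times X}\Gamma X$ be the $\omega$-category of pairs formed by a cell $w$ of $T$ and a cylinder $f(w)\Rightarrow g(w)$. Then $T'\to T$ is a trivial fibration.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, the hypothesis forces $f=g$, and $T'=T$.

Let $n>0$. An object of $T'$ over $x$ is a $1$-cell $a:fx\to gx$, and one exists by hypothesis. Given two objects $(x,a)$ and $(y,b)$, put $Y=X(fx,gy)$. A cell of $T'((x,a),(y,b))$ consists of a cell $w$ of $T(x,y)$ and a cylinder $b\,f(w)\Rightarrow g(w)\,a$ of the $(n-1)$-category $Y$. The homs of $Y$ are folk contractible, since $Y$ is. So the induction hypothesis applies to the $\omega$-functors $b\,f(-),\ g(-)\,a:T(x,y)\to Y$, and shows that $T'((x,a),(y,b))\to T(x,y)$ is a trivial fibration.
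\end{proof}

\begin{paragr}
Every $k$-cylinder $U$ of an $n$-category $X$ has a \emph{principal cell} $|U|\in X_{k+1}$. If $n=0$, it is the unit $1_U$. If $n>0$, we set $|a|=a$ for a $0$-cylinder $a$, and $|(u,U,u')|=|U|$. By induction, principal cells are natural in $X$ and $|\iota w|=1_w$. For a cylinder $U$ of some $X(x,y)$, naturality with respect to $*_0$ and to the two projections of a product gives
\begin{equation}\label{eq:whisker}
|wU|=1_w*_0|U|,\qquad |Uw|=|U|*_01_w.
\end{equation}
We write $[U]$ for the class of $|U|$ in $\lambda(X)$.
\end{paragr}

\begin{lemma}\label{lem:linear}
For $k$-cylinders $U$ and $V$ of an $n$-category $X$, we have:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[V\cdot U]=[V]+[U]$ and $[V*_jU]=[V]+[U]$, whenever the composite is defined;
\item $\partial[U]=[\cod U]-[\dom U]-[tU]+[sU]$, where the last two terms are omitted if $k=0$.
\end{enumerate}
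\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $[U]=0$ and $\dom U=\cod U$ for all $U$. If $n>0$ and $k=0$, the formulas are part of the definition of $\lambda(X)$. So let $n,k>0$.

Regarding the cells of $X(x,y)$ as cells of $X$ gives homomorphisms $\lambda_m(X(x,y))\to\lambda_{m+1}(X)$ that commute with the differentials. Hence the formulas for cylinders of $X(x,y)$, known by induction, hold in $\lambda(X)$. By \eqref{eq:whisker}, whiskering such a cylinder does not change its class in $\lambda(X)$. Formulas \eqref{eq:horizontal} and \eqref{eq:vertical} now give (a) for $*_0$ and for $\cdot$. For $j>0$, the composition $*_j$ of triples is componentwise, so (a) holds by induction.

For (b), let $W=(u,U,u')$ be a $k$-cylinder with $0$-source $a$ and $0$-target $b$. By induction,
\[
\partial[W]=\partial[U]=[u'a]-[bu]-[tU]+[sU].
\]
If $k>1$, then $[u'a]=[u']$, $[bu]=[u]$, $[tU]=[tW]$ and $[sU]=[sW]$. If $k=1$, the last two terms are absent and the right-hand side is $[u']-[u]-[b]+[a]$, with $b=tW$ and $a=sW$. In both cases we obtain (b).
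\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $Q$ be a free $\omega$-category with an object $z$ such that $Q(x,z)$ is folk contractible for every object $x$. Then the augmentation $\lambda(Q)\to\Z$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix $n\ge2$, and let $X$ be the $n$-category obtained from $Q_{\le n}$ by identifying parallel $n$-cells. The quotient map extends to an $\omega$-functor $f:Q\to X$, which sends a cell $w$ of dimension $>n$ to the unit on the class of $s_nw$. Each $X(x,z)$ is folk contractible: parallel cells of $X$ of dimension $\ge n$ are equal, and in lower dimensions the required cells come from $Q(x,z)$.

Let $g:Q\to X$ be constant with value $z$. Lemma \ref{lem:lift} gives a trivial fibration $Q'\to Q$, which has a section because $Q$ is free. We thus get an $\omega$-functor $H:Q\to\Gamma X$ with $\dom H=f$ and $\cod H=g$. By Lemma \ref{lem:linear}(a), the formula $h[w]=[H(w)]$ defines homomorphisms $h:\lambda_k(Q)\to\lambda_{k+1}(X)$. By Lemma \ref{lem:linear}(b),
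\[
\partial h+h\partial=\lambda(g)-\lambda(f).
\]
Now $\lambda(f)$ is bijective in degrees $<n$, so it induces an isomorphism on $H_k$ for $k\le n-2$. Hence so does $\lambda(g)$, which factors as $\lambda(Q)\to\Z\to\lambda(X)$. As $n$ is arbitrary, the augmentation is injective on homology in every degree. It is surjective because it sends $[z]$ to $1$.
\end{proof}

\section{The case of 1-categories}\label{sec:main}

Throughout this section, $C$ is a $1$-category and $p:P\to C$ is a polygraphic resolution.

\begin{paragr}
For an object $a$ of $C$, let $C/a$ be the usual slice category, and set $P/a=P\times_C(C/a)$. A cell of $P/a$ is a pair $(x,c)$, where $x$ is a cell of $P$ and $c:p(t_0x)\to a$ is an arrow of $C$; for an object $x$, we read $t_0x$ as $x$. An arrow $a\to a'$ acts by composition with $c$. This makes $P/a$ a functor of $a$, and the projections $P/a\to P$ form a cocone.

A \emph{$C$-module} is a functor $C\to\Ab$. For an object $b$, the module $\Z C(b,-)$ is projective by the Yoneda lemma. Its colimit is $\Z$, with every arrow $b\to a$ sent to $1$.
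\end{paragr}

\begin{lemma}\label{lem:resolutions}
The augmented complexes of $C$-modules $\lambda(P/-)$ and $\kappa N(P/-)$ are projective resolutions of the constant module $\Z$. The projections $P/a\to P$ induce isomorphisms
\[
\colim_C\lambda(P/-)\cong\lambda(P),\qquad\colim_C\kappa N(P/-)\cong\kappa N(P).
\]
\end{lemma}

\begin{proof}
The projection $P/a\to P$ is discrete Conduch\'e. Indeed, $(1_x,c)$ is the unit on $(x,c)$, and a factorization $x=x'*_kx''$ has the unique lift
\[
(x,c)=(x',c)*_k(x'',c''),\qquad
c''=\begin{cases}c\circ p(x')&\text{if }k=0,\\ c&\text{if }k>0,\end{cases}
\]
where $p(x')$ is regarded as an arrow of $C$. Let $\Sigma_n$ be an $n$-basis of $P$. By Theorem \ref{thm:conduche}, $P/a$ is free, and the pairs $(x,c)$ with $x\in\Sigma_n$ form an $n$-basis. By \ref{par:lambda},
\[
\lambda_n(P/-)\cong\bigoplus_{x\in\Sigma_n}\Z C\bigl(p(t_0x),-\bigr).
\]
Since $N$ preserves pullbacks, an $n$-simplex of $N(P/a)$ is a pair $(\sigma,c)$, where $\sigma\in N(P)_n$ and $c:p(\sigma_n)\to a$, with $\sigma_n$ the last vertex of $\sigma$. This simplex is degenerate if and only if $\sigma$ is. Hence
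\[
\kappa_nN(P/-)\cong\bigoplus_{\substack{\sigma\in N(P)_n\\ \text{non-degenerate}}}\Z C\bigl(p(\sigma_n),-\bigr).
\]
These two formulas show that the modules are projective. They also identify the colimits, because the projection to $P$ forgets $c$.

It remains to prove exactness at each object $a$. The map $P/a\to C/a$ is a pullback of $p$, hence a trivial fibration, and $C/a$ has the terminal object $1_a$. If $z$ is an object of $P/a$ over $1_a$, then every $(P/a)(x,z)$ has a trivial fibration to a point. So $\lambda(P/a)$ is a resolution of $\Z$ by Proposition \ref{prop:acyclic}. By \ref{par:nerve}, $\kappa N(P/a)$ is quasi-isomorphic to $\kappa N(C/a)$. The latter is a resolution of $\Z$, since a category with a terminal object has a contractible nerve.
\end{proof}

\begin{theorem}[Guetta]\label{thm:main}
For every $1$-category $C$, the canonical comparison map $\pi_C:\Hsing(C)\to\Hpol(C)$ is an isomorphism.
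\end{theorem}

\begin{proof}
By naturality, the maps $\varepsilon_{P/a}$ form a morphism of complexes of $C$-modules
\[
\kappa N(P/-)\longrightarrow\lambda(P/-).
\]
It is the identity in degree $0$, so it commutes with the augmentations. By Lemma \ref{lem:resolutions}, it is a morphism of projective resolutions over the identity of $\Z$, and is therefore a chain homotopy equivalence \cite[Theorem 2.2.6]{Wei94}. Its image under the additive functor $\colim_C$ is again a chain homotopy equivalence. By Lemma \ref{lem:resolutions} and naturality, this image is $\varepsilon_P$. We conclude by \ref{par:comparison}.
\end{proof}

\begin{remark}
For any functor $M:C^{\mathrm{op}}\to\Ab$, one may apply $M\otimes_C-$ in place of $\colim_C$. In degree $n$, the complex $M\otimes_C\lambda(P/-)$ is the quotient of $\bigoplus_{x\in P_n}M(p(t_0x))$ by the relations
\[
(x*_0y,m)=(x,m)+(y,p(x)^*m),\qquad (x*_ky,m)=(x,m)+(y,m)\quad(k>0).
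\]
This is the complex that defines polygraphic homology with coefficients in \cite{GM23}. By Lemma \ref{lem:resolutions}, it computes $\mathrm{Tor}^C_\bullet(M,\Z)$, the usual homology of $C$ with coefficients in $M$. The comparison is proved in \cite{GM23} when $M$ sends all arrows to isomorphisms; the argument above does not need this hypothesis.
\end{remark}

\end{document}
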